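\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\supp}{supp}

\title{Classification of entire solutions of one-dimensional viscous conservation laws with convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the bounded entire solutions of the viscous conservation law
\[
u_t+\big(f(t,x,u)\big)_x=u_{xx},\qquad t\in\R,\ x\in\R,
\]
where $f$ is uniformly convex in $u$ on bounded sets and periodic in $x$. The dependence on $t$ may be almost periodic or more general. For the Burgers equation, the Cole--Hopf transformation identifies these solutions with probability measures. The work of Gallay and Scheel leaves open whether such a classification exists for other convex fluxes, even when $f=f(u)$.

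It is proved that it does. The entire solutions lying between two spatially periodic ones form a space homeomorphic to the probability measures on an interval. The finitely supported measures correspond to the mergers of finitely many shocks, so every entire solution is a limit of such mergers. Moreover, if $f$ is periodic in $t$ or independent of $t$, then all these solutions occur in the $\omega$-limit set of a generic orbit. The proofs rest on the constancy in time of the zero number of the difference between an entire solution and each spatially periodic solution.

An example with a cubic flux shows that this constancy fails without convexity.
\end{abstract}

\section{Introduction}

The subject of this paper is the scalar viscous conservation law
\begin{equation}\label{eq}
u_t+\big(f(t,x,u)\big)_x=u_{xx},\qquad x\in\R,
\end{equation}
under the following standing assumption.

\smallskip
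\noindent{\bf (H)} $f\in C^\infty(\R^3)$ and $f(t,x+1,u)=f(t,x,u)$. For every bounded interval $J$, the function $f$ and each of its partial derivatives are bounded on $\R^2\times J$, and $\inf_{\R^2\times J}f_{uu}>0$.
\smallskip

This includes every smooth flux $f=f(u)$ with $f''>0$, and it allows periodic or almost periodic forcing in time. A solution is called \emph{entire} if it is defined for all $t\in\R$. Entire solutions are the possible asymptotic states of bounded orbits. They also appear as local patterns in the vanishing viscosity limit (see \cite{BCS}).

On a circle the dynamics of \eqref{eq} are simple, because solutions with the same mean approach each other (see, e.g., \cite{Sinai,Dal}). On the line, the classical theory concerns the stability and rigidity of a single shock (see \cite{IO,FS,KM}, and \cite{Dal} for periodic media). The set of all entire solutions is much larger. For the Burgers flux $f=u^2/2$, the Cole--Hopf transformation and Widder's theorem \cite{Widder} show that the bounded entire solutions are exactly
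\begin{equation}\label{burgers}
u(t,x)=\frac{\int a\,e^{-ax/2+a^2t/4}\,\nu(da)}{\int e^{-ax/2+a^2t/4}\,\nu(da)},
\end{equation}
where $\nu$ is a compactly supported probability measure (see \cite{Kar,GS}).

Gallay and Scheel \cite{GS} studied the $\omega$-limit sets of arbitrary bounded solutions when $f=f(u)$ is convex. They proved that these sets always contain a constant or a shock. For the Burgers flux they also analyzed \eqref{burgers}, and they constructed an $\omega$-limit set which is not reduced to the translates of one shock. This part of their work depends on the Cole--Hopf transformation, and two questions remain. Are the bounded entire solutions parametrized by probability measures for a general convex flux? Which of them occur in $\omega$-limit sets? To our knowledge, no classification has been obtained for any flux satisfying (H) that is not quadratic in $u$. We answer both questions.

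One step of our proof, Lemma \ref{constancy}, is modeled on a result of Shen, Wang and Zhou \cite{SWZ}. For almost periodic reaction-diffusion equations on a circle, they compare a solution in a minimal set with all shifts of another one. They show that the zero number of the difference never drops, and deduce that the maxima of the solutions are ordered. We compare an entire solution of \eqref{eq} with all spatially periodic solutions. Again the zero number never drops, and this yields an inequality between maxima of potentials. That inequality replaces the Cole--Hopf transformation.

\subsection{Statements of the main results}

A bounded entire solution which is $1$-periodic in $x$ will be called a \emph{basic solution}. Its mean over a period does not depend on $t$. Throughout the paper we fix two basic solutions $v_\alpha,v_\beta$ with means $\alpha<\beta$. By Lemma \ref{basic} below, there is exactly one basic solution $v_a$ with mean $a$ for each $a\in[\alpha,\beta]$, and $v_a$ is continuous and strictly increasing in $a$. If $f$ does not depend on $x$, then $v_a\equiv a$. Let
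\[
\E=\{u \mid u\text{ is an entire solution of \eqref{eq} and } v_\alpha\le u\le v_\beta\},
\]
with the topology of locally uniform convergence. We write $z(\cdot)$ for the number of zeros of a function on $\R$. All our theorems depend on the following lemma.

\begin{lemma}[Constancy Lemma]\label{constancy}
Suppose that $u\in\E$ is not a basic solution. Then there are $\alpha\le a_+<a_-\le\beta$ such that, for every $t\in\R$, one has $u(t,x)-v_{a_\pm}(t,x)\to0$ as $x\to\pm\infty$, and
\[
z\big(u(t,\cdot)-v_a(t,\cdot)\big)=
\begin{cases}1,&a\in(a_+,a_-),\\ 0,&a\in[\alpha,\beta]\setminus(a_+,a_-).\end{cases}
\]
In the first case the zero is simple.
\end{lemma}

For a solution $u$ between $v_\alpha$ and $v_\beta$, define its \emph{label} $\lambda(t,x)\in[\alpha,\beta]$ by
\[
u(t,x)=v_{\lambda(t,x)}(t,x).
\]
Let $B$ be a standard Brownian motion. The \emph{backward characteristic} of $u$ from $(t_0,x_0)$ is the solution of
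\begin{equation}\label{sde}
dX_s=-f_u\big(t_0-s,X_s,u(t_0-s,X_s)\big)\,ds+\sqrt2\,dB_s,\qquad X_0=x_0.
\end{equation}
The label along it is denoted by $A_s=\lambda(t_0-s,X_s)$. Unless stated otherwise, $(t_0,x_0)=(0,0)$.

Our first theorem classifies entire solutions by the limiting distribution of this label.

\begin{theorem}\label{main}
For every $u\in\E$, the label $A_s$ converges in $L^4$ to a random variable $Z$ as $s\to\infty$. Let $\nu_u$ be the law of $Z$. Then $u\mapsto\nu_u$ is a homeomorphism from $\E$ onto the space of Borel probability measures on $[\alpha,\beta]$ with the weak topology.
\end{theorem}

\begin{corollary}\label{all}
Assume that the partial derivative $f_x$ is bounded on $\R^3$, as is the case when $f=f(u)$ or $f=f_0(t,u)+V(t,x)$. Then $u\mapsto\nu_u$ is a bijection from the set of all bounded entire solutions of \eqref{eq} onto the set of compactly supported probability measures on $\R$.
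\end{corollary}

A \emph{potential} of a solution $u$ is a function $h$ with $h_x=u$ and
\begin{equation}\label{hj}
h_t+f(t,x,h_x)=h_{xx}.
\end{equation}
For entire solutions we normalize it by $h(0,0)=0$. The potential of $v_a$ is denoted by $\chi_a$. We call $u\in\E$ a \emph{merger of the states} $a_1>\dots>a_n$ if $h-\min_i\chi_{a_i}$ is bounded on $\R^2$. When $f=f(u)$, one has $\chi_a=ax-f(a)t$, and $\partial_x\min_i\chi_{a_i}$ is the inviscid solution made of $n-1$ shocks which meet at the origin.

The next theorem explains how the shape of $u$ is reflected in the support of $\nu_u$.

\begin{theorem}\label{support}
Let $u\in\E$ have potential $h$, and let $\Sigma=\supp\nu_u$. Then
\begin{itemize}
\item[(1)] $h(t,x)=\min_{a\in\Sigma}\chi_a(t,x)+o(|t|+|x|)$ as $|t|+|x|\to\infty$.
\item[(2)] $u$ is a merger of the states $a_1,\dots,a_n$ if and only if $\Sigma=\{a_1,\dots,a_n\}$.
\item[(3)] $u$ is a locally uniform limit of mergers of finitely many states.
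\end{itemize}
\end{theorem}

To state the last result, assume that $f$ is $1$-periodic in $t$. Let $\X$ be the set of measurable functions $u_0$ with $v_\alpha(0,\cdot)\le u_0\le v_\beta(0,\cdot)$, with the completely metrizable topology of $L^1_{\rm loc}$. If $u$ is the solution with $u(0,\cdot)=u_0$, let $\omega(u_0)$ be the set of locally uniform limit points of the sequence $u(n,\cdot)$, $n\in\mathbb N$. By parabolic estimates, $\omega(u_0)$ is contained in $\E_0=\{w(0,\cdot)\mid w\in\E\}$.

\begin{theorem}\label{omega}
Assume that $f$ is $1$-periodic in $t$. Then $\omega(u_0)=\E_0$ for all $u_0$ in a residual subset of $\X$.
\end{theorem}

\subsection{Remarks on the main results}

1) For the Burgers flux, $\nu_u$ is the measure in \eqref{burgers}. Indeed, let $Z$ have law $\nu$, let $W$ be an independent Brownian motion, and put $X_s=-Zs+\sqrt2\,W_s$. By Bayes' formula, $u(-s,X_s)$ is the conditional mean of $Z$ given the path up to time $s$. Hence $X$ solves \eqref{sde} for a suitable $B$, and $A_s\to Z$. Thus Theorem \ref{main} is a nonlinear version of Widder's theorem. This process is familiar from the work of F\"ollmer \cite{Fol} and from Eldan's stochastic localization \cite{Eldan}.

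\smallskip
2) When $f=f(u)$, the process $A_s$ is a martingale, so $u(0,0)=\int a\,\nu_u(da)$. The translates of the viscous shock joining $a_1$ to $a_2$ therefore realize all measures with support $\{a_1,a_2\}$. This gives a Liouville theorem with no $L^1$ hypothesis: a bounded entire solution with $h=\min(\chi_{a_1},\chi_{a_2})+o(|t|+|x|)$ is a traveling wave.

\smallskip
3) When $f$ does not depend on $x$, Lemma \ref{constancy} says that nonconstant entire solutions are decreasing. This is known and follows from Oleinik's inequality (see \cite{GS}). That argument is not available when $f$ depends on $x$. The recurrence used in \cite{SWZ} is not available either, since a merger of shocks happens only once. We compare instead with solutions starting from a step, a device which goes back to \cite{KPP}, and use the spreading of rarefaction waves.

\smallskip
4) Two further ingredients have well-known origins. The identity \eqref{cross} is the computation used by Lasry and Lions \cite{LL} for uniqueness in mean field games. The maximization in Proposition \ref{exist} is the dual problem of semi-discrete optimal transport \cite{AHA}, in the stochastic setting of \cite{MT}. The main difficulty here is that the time horizon is infinite and the measure may be singular. It is overcome in Lemma \ref{rate} and in Step 2 of the proof of Proposition \ref{unique}.

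\smallskip
5) For the Fisher--KPP equation, the analogue of Theorem \ref{support}(3) was conjectured by Hamel and Nadirashvili \cite{HN} and recently proved by Guo, Wang and Zhou \cite{GWZ}. There the measures are tied to the linearization at the unstable state $0$. Equation \eqref{eq} has a continuum of neutral states, and none of them plays such a role.

\bigskip
Section 2 collects the facts we need about basic solutions, zero numbers and stochastic integrals. The Constancy Lemma is proved in Section 3. Section 4 contains the proofs of Theorem \ref{main}, Corollary \ref{all} and Theorem \ref{support}, and Section 5 that of Theorem \ref{omega}. Section 6 gives the example with a nonconvex flux.

\section{Preliminaries}

This section fixes notation and prepares the tools used later. Unless stated otherwise, solutions lie between $v_\alpha$ and $v_\beta$, and $c,C$ denote positive constants depending only on $f,\alpha,\beta$. We often omit the arguments $(t,x)$ of $f$. We fix $\kappa,\kappa'>0$ such that $2\kappa\le f_{uu}\le2\kappa'$ for $\inf v_\alpha\le u\le\sup v_\beta$.

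\subsection{Comparison and zero number}

We use the standard theory of the Cauchy problem for \eqref{eq}. Solutions preserve order and depend continuously on their data in $L^1_{\rm loc}$. All their derivatives are uniformly bounded from one time unit after the initial time on. In particular, $\E$ is compact.

If $u,\tilde u$ have potentials $h,\tilde h$, then $w=\tilde u-u$ and $D=\tilde h-h$ satisfy
\begin{equation}\label{diff}
w_t+(qw)_x=w_{xx},\qquad D_t+qD_x=D_{xx},\qquad q=\int_0^1f_u(u+\theta w)\,d\theta .
\end{equation}
Potentials are Lipschitz in $x$ and continuous up to the initial time, so the maximum principle applies to $D$.

The following lemma is the case of one sign change in the zero number theorem (see \cite{Ang,Mat}).

\begin{lemma}\label{sturm}
Let $u,\tilde u$ be bounded solutions for $t>t_0$ with piecewise continuous data, and let $w=\tilde u-u$. Suppose that $w(t_0,\cdot)\le0$ on $(-\infty,\xi)$ and $w(t_0,\cdot)\ge0$ on $(\xi,\infty)$, where $\xi\in[-\infty,\infty]$. Then, for each $t>t_0$, either $w(t,\cdot)\equiv0$, or there is $\gamma\in[-\infty,\infty]$ such that $w(t,\cdot)<0$ on $(-\infty,\gamma)$ and $w(t,\cdot)>0$ on $(\gamma,\infty)$. If $\gamma$ is finite, it is a simple zero.
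\end{lemma}

\subsection{Basic solutions}

\begin{lemma}\label{linear}
Let $q,g$ be smooth functions on $\R^2$, $1$-periodic in $x$ and bounded together with their derivatives. Suppose that $g(t,\cdot)$ has mean zero. For each $m\in\R$, the equation
\[
w_t+(qw)_x=w_{xx}+g
\]
has exactly one bounded entire solution which is $1$-periodic in $x$ and has mean $m$. It satisfies $\|w\|_\infty\le C(|m|+\|g\|_\infty)$. If $g=0$ and $m=1$, then $w\ge c$. Here $c,C$ depend only on the bounds for $q$.
\end{lemma}

\begin{proof}
Let $U(t,s)$ be the evolution operator of the homogeneous equation on $\R/\mathbb Z$. It preserves the mean and is uniformly bounded on $L^\infty$ for $0\le t-s\le1$. The kernel of $U(t+1,t)$ lies between two positive constants $c_0$ and $C_0$ (see \cite{Aronson}). Subtracting $c_0$ from the kernel, we see that $U(t+1,t)$ contracts the $L^1$ norm of functions of mean zero by the factor $1-c_0$. It also maps $L^1$ into $L^\infty$. Hence solutions of mean zero decay exponentially in $L^\infty$. This gives uniqueness, and the solution is
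\[
w(t)=m\lim_{n\to\infty}U(t,-n)1+\int_{-\infty}^tU(t,s)g(s)\,ds .
\]
The limit in this formula lies between $c_0$ and $C_0$, and the bounds follow.
\end{proof}

\begin{lemma}\label{basic}
For each $a\in[\alpha,\beta]$ there is exactly one basic solution $v_a$ with mean $a$. Put $L_a=\partial_t+f_u(v_a)\partial_x-\partial_{xx}$. The following properties hold.
\begin{itemize}
\item[(a)] For $a<a'$, one has $c(a'-a)\le v_{a'}-v_a\le C(a'-a)$ and
\[
|\chi_{a'}-\chi_a|(t,x)\le C(a'-a)(|t|+|x|).
\]
\item[(b)] There are functions $y_a(t,x)$, continuous in $a$, with $L_ay_a=0$ and $y_a(0,0)=0$. Their derivatives $\sigma_a=\partial_xy_a$ satisfy $c\le\sigma_a\le C$ and $|\sigma_a-\sigma_{a'}|\le C|a-a'|$.
\item[(c)] Let $m=(a+a')/2$ and $\psi=2\chi_m-\chi_a-\chi_{a'}$. Then
\[
\psi(t,x)-\psi(t',x')\ge c(a-a')^2(t-t')-C\qquad\text{for all }t\ge t',\ x,x'\in\R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
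By \eqref{diff} and Lemma \ref{linear}, two basic solutions with the same mean coincide, and two with different means are strictly ordered. To construct $v_a$, start at time $-n$ from the convex combination of $v_\alpha$ and $v_\beta$ with mean $a$, and let $n\to\infty$ along a subsequence.

(a) The first estimate follows from Lemma \ref{linear}. By interior estimates, each derivative of $v_{a'}-v_a$ is also $O(a'-a)$. Since $\partial_t\chi_a=\partial_xv_a-f(v_a)$, the second estimate follows.

(b) Let $\sigma_a$ be the solution of mean one given by Lemma \ref{linear} for $q=f_u(v_a)$ and $g=0$. The difference $\sigma_a-\sigma_{a'}$ has mean zero and solves the equation with the same $q$ and with
\[
g=\big((f_u(v_{a'})-f_u(v_a))\sigma_{a'}\big)_x .
\]
Hence this difference and its derivatives are $O(|a-a'|)$. Define $y_a$ by $y_a(0,0)=0$, $\partial_xy_a=\sigma_a$ and $\partial_ty_a=\partial_x\sigma_a-f_u(v_a)\sigma_a$.

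(c) The function $\psi$ is periodic in $x$, and $|\psi_x|\le C$. By \eqref{hj}, convexity and (a),
\[
L_m\psi=\sum_{e\in\{a,a'\}}\big(f(v_e)-f(v_m)-f_u(v_m)(v_e-v_m)\big)\ge c(a-a')^2 .
\]
So $\min_x\psi(t,x)$ increases at least at this rate.
\end{proof}

\subsection{Stochastic integrals with a random parameter}

For random variables, $\|\cdot\|_p$ denotes the norm in $L^p(\PP)$. The standard results of stochastic calculus used below can be found in \cite{RY}. We shall have to evaluate a stochastic integral at a parameter which depends on the future.

\begin{lemma}\label{param}
For $a\in[\alpha,\beta]$, let $G(\cdot,a)$ be a bounded progressively measurable process, and suppose that $|G(r,a)-G(r,a')|\le K|a-a'|$. Then
\[
M(a)=\int_S^{S+\tau}G(r,a)\,dB_r
\]
has a version which is continuous in $a$. Let $a_0$ and $A$ be random variables with values in $[\alpha,\beta]$, where $a_0$ is measurable at time $S$. Then
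\[
\|M(A)-M(a_0)\|_2\le CK\big(1+\sqrt\tau\,\|A-a_0\|_4\big)^{3/2}.
\]
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion give the continuous version. For $\theta\in\R$, let $a_\theta$ be the point of $[\alpha,\beta]$ nearest to $a_0+\theta/\sqrt\tau$, and put $N(\theta)=M(a_\theta)-M(a_0)$. Since $a_\theta$ is measurable at time $S$, the same inequality gives
\[
\|N(\theta)-N(\theta')\|_8\le CK|\theta-\theta'| .
\]
By Kolmogorov's estimate and scaling, $\|\sup_{|\theta|\le R}|N(\theta)|\|_8\le CKR$. Summing over $R=2^j$, $j\ge0$, we find that
\[
\Gamma=\sup_\theta\frac{|N(\theta)|}{(1+|\theta|)^{3/2}}
\]
satisfies $\|\Gamma\|_8\le CK$. Now $|M(A)-M(a_0)|\le\Gamma\,(1+\sqrt\tau\,|A-a_0|)^{3/2}$. H\"older's inequality with $\frac12=\frac18+\frac38$ completes the proof.
\end{proof}

\section{Zero number constancy for entire solutions}

This section proves Lemma \ref{constancy} and draws its consequence for maxima of potentials. We say that a solution is \emph{compressive} if its label is nonincreasing in $x$ at every time.

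\begin{proof}[Proof of Lemma \ref{constancy}]
We first show that $u$ is compressive. Suppose not. Then there are $t_0$, $x_1<x_2$, $m$ and $\delta>0$ with
\[
\lambda(t_0,x_1)<m-\delta<m+\delta<\lambda(t_0,x_2).
\]
Let $T>1$ and $t_1=t_0-T$. Let $r$ be the solution which, at time $t_1$, equals $v_\alpha$ for $x<\xi$ and $v_\beta$ for $x>\xi$. The value $r(t_0,x_1)$ is continuous in $\xi$. It tends to $v_\alpha(t_0,x_1)$ as $\xi\to\infty$ and to $v_\beta(t_0,x_1)$ as $\xi\to-\infty$. We can therefore choose $\xi$ so that
\[
r(t_0,x_1)=v_{m-\delta}(t_0,x_1)>u(t_0,x_1).
\]
Lemma \ref{sturm}, applied to $r-u$, gives $r(t_0,x_2)>u(t_0,x_2)>v_{m+\delta}(t_0,x_2)$. Hence there are points $x_\pm\in[x_1,x_2]$ with $r(t_0,x_\pm)=v_{m\pm\delta}(t_0,x_\pm)$. We show that this is impossible for large $T$.

Let $k$ be the potential of $r$ with $k(t_1,\xi)=0$. Put $\tilde\chi_a=\chi_a-\chi_a(t_1,\xi)$ and $\tilde y_a=y_a-y_a(t_1,\xi)$. At time $t_1$ we have $0\le k-\tilde\chi_a\le C|\tilde y_a|$. The lower bound persists by \eqref{diff}. For the upper bound, convexity gives $L_a(k-\tilde\chi_a)\le0$. On the other hand, if $K=2\sup\sigma_a^2$, then
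\[
\phi=\big(\tilde y_a^2+K(t-t_1)\big)^{1/2}
\quad\text{satisfies}\quad
L_a\phi\ge\frac{K/2-\sigma_a^2}{\phi}\ge0 .
\]
Thus $0\le k-\tilde\chi_a\le C\phi$ for $t\ge t_1$. Since $\tilde y_a(t_0,\cdot)$ has a zero,
\[
\inf_x\,(k-\tilde\chi_a)(t_0,x)\le C\sqrt T .
\]
By Lemma \ref{sturm}, applied to $r-v_a$, this infimum is attained at $x_\pm$ when $a=m\pm\delta$. As $k\ge\tilde\chi_m$, we obtain
\[
(\tilde\chi_m-\tilde\chi_{m\pm\delta})(t_0,x_\pm)\le C\sqrt T .
\]
Add these two inequalities and put $\psi=2\chi_m-\chi_{m-\delta}-\chi_{m+\delta}$. Then
\[
\psi(t_0,x_1)-\psi(t_1,\xi)\le C\sqrt T+C(x_2-x_1).
\]
By Lemma \ref{basic}(c), the left side is at least $c\delta^2T-C$. This is a contradiction for large $T$, so $u$ is compressive.

It follows that $u(t,x+n)$ is nonincreasing in $n\in\mathbb Z$. Its limits as $n\to\pm\infty$ are basic solutions $v_{a_\pm}$. Hence $\lambda(t,\pm\infty)=a_\pm$ for all $t$, and $a_+<a_-$ because $u$ is not basic. The strong maximum principle gives $v_{a_+}<u<v_{a_-}$. Finally, let $a\in(a_+,a_-)$. At every time $v_a-u$ takes both signs and passes from nonpositive to nonnegative values. Lemma \ref{sturm}, applied from an earlier time, shows that it has exactly one zero, which is simple.
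\end{proof}

In particular, every element of $\E$ is compressive.

\begin{corollary}\label{maxima}
Let $u$ be a compressive solution with potential $h$, and let $a=\lambda(t,x)$. Then
\begin{equation}\label{max}
(h-\chi_a)(t',x')\le(h-\chi_a)(t,x)\qquad\text{for all }t'\ge t,\ x'\in\R .
\end{equation}
\end{corollary}

\begin{proof}
At time $t$, the derivative $u-v_a$ is nonnegative to the left of $x$ and nonpositive to the right. This gives \eqref{max} for $t'=t$. For $t'>t$, apply the maximum principle to \eqref{diff}.
\end{proof}

\section{Classification of entire solutions}

In this section we prove Theorem \ref{main}, Corollary \ref{all} and Theorem \ref{support}.

Let $u$ be a solution with potential $h$, and let $X$ be its backward characteristic from $(t_0,x_0)$. For a function $\phi(t,x)$ we write $[\phi]_s=\phi(t_0-s,X_s)$. If $\tilde u$ is another solution, with potential $\tilde h$, then It\^o's formula and \eqref{hj} give
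\begin{equation}\label{ito}
d[\tilde h-h]_s=Q_s\,ds+\sqrt2\,[\tilde u-u]_s\,dB_s,\qquad
\kappa[\tilde u-u]_s^2\le Q_s\le\kappa'[\tilde u-u]_s^2 .
\end{equation}
Here $Q_s=[f(\tilde u)-f(u)-f_u(u)(\tilde u-u)]_s$. Take $\tilde u=v_a$ and put
\[
M_{S,s}(a)=\sqrt2\int_S^s[v_a-u]_r\,dB_r .
\]
By Lemma \ref{basic}(a),
\begin{equation}\label{ito-chi}
[\chi_a-h]_s-[\chi_a-h]_S\ge c\int_S^s(A_r-a)^2\,dr+M_{S,s}(a).
\end{equation}
Similarly, $L_ay_a=0$ gives
\begin{equation}\label{ito-y}
d[y_a]_s=\big[\sigma_a\big(f_u(v_a)-f_u(u)\big)\big]_s\,ds+\sqrt2\,[\sigma_a]_s\,dB_s .
\end{equation}
On a given time interval, \eqref{ito-chi} and the integrated form of \eqref{ito-y} hold almost surely for all $a$ at once, by continuity in $a$. So we may substitute any random variable for $a$.

The drift in \eqref{sde} is bounded. By Girsanov's theorem, the law of $X_s$ is therefore equivalent to Lebesgue measure for $s>0$.

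\subsection{Convergence of the label along characteristics}

\begin{lemma}\label{rate}
Let $u$ be a compressive solution for $t>t_0-T$, where $0<T\le\infty$. Then
\[
\|A_{s'}-A_s\|_4\le Cs^{-1/2}\qquad\text{for }0<s\le s'<T .
\]
\end{lemma}

\begin{proof}
For $S<s$, put
\[
J(S,s)=\int_S^s(A_r-A_s)^2\,dr,\qquad \rho(S,s)=\sqrt{s-S}\,\|A_s-A_S\|_4 .
\]
By \eqref{max}, the left side of \eqref{ito-chi} is nonpositive for $a=A_s$. Hence $cJ\le|M_{S,s}(A_s)|$. The It\^o isometry gives
\[
\|M_{S,s}(A_S)\|_2^2\le C\,\EE\int_S^s(A_r-A_S)^2\,dr\le C(\|J\|_2+\rho^2).
\]
Together with Lemma \ref{param}, this yields $\|J\|_2\le C\|J\|_2^{1/2}+C(1+\rho)^{3/2}$. Since $J$ is bounded,
\begin{equation}\label{J}
\big\|J(S,s)^{1/2}\big\|_4\le C\big(1+\rho(S,s)\big)^{3/4}.
\end{equation}

Fix a finite $R<T$, and let
\[
\Delta=\sup\big\{\sqrt s\,\|A_{s'}-A_s\|_4 \ \big|\ 0<s\le s'\le\min(2s,R)\big\}<\infty .
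\]
For such $s$ and $s'$, the triangle inequality in $L^2(s/2,s)$ gives
\[
\sqrt{s/2}\,|A_{s'}-A_s|\le J(s/2,s')^{1/2}+J(s/2,s)^{1/2}.
\]
Both $\rho(s/2,s')$ and $\rho(s/2,s)$ are at most $3\Delta$. By \eqref{J}, $\Delta\le C(1+3\Delta)^{3/4}$. Thus $\Delta\le C$, independently of $R$. Summation over dyadic intervals proves the lemma.
\end{proof}

For $u\in\E$ and any starting point, it follows that $A_s$ has a limit $Z$ in $L^4$, and
\begin{equation}\label{AZ}
\|A_s-Z\|_4\le Cs^{-1/2}.
\end{equation}

\begin{lemma}\label{position}
Let $u\in\E$.
\begin{itemize}
\item[(a)] For the characteristic from the origin, $\|y_Z(-s,X_s)\|_2\le C\sqrt s$ for all $s\ge1$.
\item[(b)] For the characteristic from any point, the law of $Z$ is equivalent to $\nu_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Integrate \eqref{ito-y} over $[0,s]$ and take $a=Z$. The drift term is bounded by $C\int_0^s|A_r-Z|\,dr$, whose $L^2$ norm is at most $C\sqrt s$.

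Split the stochastic integral at the times $s/2,s/4,\dots$, stopping when the remaining initial interval has length in $[1,2)$. On a piece $[S,2S]$, the integral with parameter $A_S$ has $L^2$ norm at most $C\sqrt S$. By Lemma \ref{param} and \eqref{AZ}, replacing $A_S$ by $Z$ changes it by at most $C$ in $L^2$. In the same way, the initial piece contributes at most $C$. The sum of these bounds is at most $C\sqrt s$.

(b) By \eqref{AZ} and the Borel--Cantelli lemma, $Z$ is the almost sure limit of the labels at the times $t=-2^k$, whatever the starting point. Consider the characteristics from two points. At a time earlier than both starting times, their positions have equivalent laws. By the Markov property, the remaining paths have equivalent laws, and so do their limits $Z$.
\end{proof}

\subsection{Uniqueness of the solution with a given measure}

\begin{proposition}\label{unique}
If $u^1,u^2\in\E$ and $\nu_{u^1}=\nu_{u^2}$, then $u^1=u^2$.
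\end{proposition}

\begin{proof}
We mark the objects belonging to $u^i$ with the superscript $i$. Since $Z^1$ and $Z^2$ have the same law, we can realize $B^1$ and $B^2$ on one probability space so that $Z^1=Z^2=:Z$. For instance, take them conditionally independent given $Z$. Each stochastic integral below involves only one of the $B^i$ and is taken in its own filtration. Put $D=h^2-h^1$ and $D^i_s=D(-s,X^i_s)$.

\smallskip
\emph{Step 1. Each $D^i_s$ converges as $s\to\infty$.}
Applying \eqref{ito} along both characteristics, we get
\begin{equation}\label{cross}
\EE(D^1_s-D^2_s)=\sum_{i=1}^2\EE\int_0^sQ^i_r\,dr
\ge\kappa\sum_{i=1}^2\EE\int_0^s(u^1-u^2)^2(-r,X^i_r)\,dr .
\end{equation}
Next apply \eqref{max} to $h^1$ and to $h^2$ at time $-s$. Omitting the time variable, we have
\begin{align*}
D^1_s-D^2_s&=\big(h^2(X^1_s)-h^2(X^2_s)\big)+\big(h^1(X^2_s)-h^1(X^1_s)\big)\\
&\le\int_{X^2_s}^{X^1_s}\big(v_{A^2_s}-v_{A^1_s}\big)\,dx
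\le C\,|A^1_s-A^2_s|\,|X^1_s-X^2_s| .
\end{align*}
By \eqref{AZ}, $\|A^1_s-A^2_s\|_2\le Cs^{-1/2}$. Since $\partial_xy_Z\ge c$, Lemma \ref{position}(a) gives
\begin{equation}\label{close}
\|X^1_s-X^2_s\|_2\le C\sqrt s,\qquad s\ge1 .
\end{equation}
Thus \eqref{cross} is bounded as $s\to\infty$. By \eqref{ito}, each $D^i$ is then the sum of a monotone process bounded in $L^1$ and a martingale bounded in $L^2$. So $D^i_s$ converges to a limit $D^i_\infty$, almost surely and in $L^1$.

\smallskip
\emph{Step 2. $D^1_\infty=D^2_\infty$ almost surely.}
We push the first characteristic until it meets the second. Fix $K>0$ and let $S\ge1$. For $0\le s\le2S$, let $X^\pm$ solve \eqref{sde} for $u^1$, with $B^1_s$ replaced by
\[
B^1_s\pm KS^{-1/2}(s-S)^+ .
\]
Then $X^\pm=X^1$ on $[0,S]$. By comparison for ordinary differential equations, $X^-\le X^1\le X^+$ on $[S,2S]$.

By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
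\[
\PP(X^\pm\in\mathcal A)\le e^{K^2/2}\,\PP(X^1\in\mathcal A)^{1/2}
\]
for every Borel set $\mathcal A$ of paths on $[0,2S]$. Hence, by Step 1, the three quantities
\begin{equation}\label{osc}
\sup_{S\le s\le2S}|D(-s,X^\pm_s)-D^1_S|,\qquad \sup_{S\le s\le2S}|D^2_s-D^2_S|
\end{equation}
tend to zero in probability as $S\to\infty$.

Put $a=A^1_S$. Since $u^1$ is compressive and $X^+_s\ge X^1_s$, the label of $u^1$ at $(-s,X^+_s)$ is at most $A^1_s$. At this point, therefore,
\[
f_u(v_a)-f_u(u^1)\ge-C|A^1_s-a| .
\]
Apply \eqref{ito-y} on $[S,2S]$ to $X^+$, with its shifted noise, and to $X^1$. Subtracting, we obtain
\[
y_a(-2S,X^+_{2S})-y_a(-2S,X^1_{2S})\ge cK\sqrt S-R .
\]
Here $R$ is the sum of $C\int_S^{2S}|A^1_s-a|\,ds$ and the absolute values of two stochastic integrals with bounded integrands. By Lemma \ref{rate}, $\EE R\le C\sqrt S$, where $C$ does not depend on $K$.

If $X^+_{2S}\le X^2_{2S}$, it follows that $cK\sqrt S\le R+C|X^2_{2S}-X^1_{2S}|$. By \eqref{close} and Markov's inequality, this has probability at most $C/K$. The same argument applies to $X^-$. Thus
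\[
\PP\big(X^-_{2S}<X^2_{2S}<X^+_{2S}\big)\ge1-C/K .
\]
Since $X^-_S=X^+_S$, on this event the path $X^2$ meets $X^+$ or $X^-$ at some time in $[S,2S]$. Then $|D^1_S-D^2_S|$ is at most the sum of the quantities \eqref{osc}. Letting $S\to\infty$ gives $\PP(D^1_\infty\ne D^2_\infty)\le C/K$. As $K$ is arbitrary, Step 2 is proved.

\smallskip
Now the left side of \eqref{cross} tends to zero. The right side is nonnegative and nondecreasing in $s$, so it vanishes identically. The law of $X^1_r$ has full support, and hence $u^1=u^2$ for $t<0$. Uniqueness for the Cauchy problem gives $u^1=u^2$ for all $t$.
\end{proof}

\subsection{Existence of the solution with a given measure}

We begin with a stability property.

\begin{lemma}\label{stable}
Let $u^j$ be compressive solutions for $t>-T_j$, where $T_j\le\infty$ and $T_j\to\infty$. Suppose that $u^j\to u\in\E$ locally uniformly, and that $A^j_s\to Z^j$ in $L^4$ as $s\uparrow T_j$. Then the law of $Z^j$ converges weakly to $\nu_u$.
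\end{lemma}

\begin{proof}
Use the same Brownian motion for all characteristics, and fix $s$. On $[0,s]$, the drifts are uniformly bounded and uniformly Lipschitz for large $j$, and they converge locally uniformly. Hence $X^j_s\to X_s$ and $A^j_s\to A_s$ almost surely. By Lemma \ref{rate}, $\limsup_j\|Z^j-Z\|_4\le Cs^{-1/2}$. Let $s\to\infty$.
\end{proof}

\begin{proposition}\label{exist}
Let $\nu=\sum_{i=1}^np_i\delta_{a_i}$ be a probability measure with $\beta\ge a_1>\dots>a_n\ge\alpha$ and all $p_i>0$. Then there is a merger $u\in\E$ of the states $a_1,\dots,a_n$ with $\nu_u=\nu$.
\end{proposition}

\begin{proof}
Fix $T>0$. For $b\in\R^n$, let $h^b$ solve \eqref{hj} for $t>-T$ with
\[
h^b(-T,x)=\min_i\big(\chi_{a_i}(-T,x)+b_i\big).
\]
For $i<j$, the function $\chi_{a_i}-\chi_{a_j}$ is strictly increasing in $x$. So the minimizing index $i(x)$ is unique except at finitely many points, and it is nondecreasing in $x$. Thus $u^b=h^b_x$ has a nonincreasing label at time $-T$. Applying Lemma \ref{sturm} to each $v_a-u^b$, we see that $u^b$ is compressive. Its characteristic $X$ extends continuously to $s=T$, and the law of $X_T$ has no atoms. Hence $A_s\to a_{i(X_T)}$ almost surely as $s\uparrow T$.

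First, we choose $b$ so that this limit has law $\nu$. Put $F(b)=h^b(0,0)$. For $b'\in\R^n$ and $D=h^{b'}-h^b$, formula \eqref{ito} gives
\begin{equation}\label{F}
F(b')-F(b)=\EE D(-T,X_T)-\EE\int_0^TQ_s\,ds .
\end{equation}
Let $\varepsilon=\max_i|b'_i-b_i|$, so that $|D|\le\varepsilon$. For small $\varepsilon$, It\^o's formula for $[D]^2$ gives
\[
\varepsilon^2\ge\EE\int_0^T\big(2[D]_sQ_s+2[D_x]_s^2\big)\,ds\ge\EE\int_0^T[D_x]_s^2\,ds .
\]
So the last term of \eqref{F} is $O(\varepsilon^2)$. By dominated convergence,
\[
\frac{\partial F}{\partial b_j}(b)=\PP\big(i(X_T)=j\big).
\]
By comparison, $F$ is continuous and $F(b)\le\min_ib_i$. The function $F(b)-\sum_ip_ib_i$ is unchanged when the same constant is added to all $b_i$. It tends to $-\infty$ as $\max_ib_i-\min_ib_i\to\infty$. It therefore has a maximum point $b$, which we normalize by $F(b)=0$. For this $b$, we have $\PP(i(X_T)=j)=p_j$ and $b_j\ge0$ for all $j$.

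Second, we bound $h^b$ independently of $T$. Let
\[
\underline h=-\frac1\kappa\log\sum_ie^{-\kappa\chi_{a_i}},\qquad
\pi_i=e^{\kappa(\underline h-\chi_{a_i})},\qquad
\bar v=\underline h_x=\sum_i\pi_iv_{a_i}.
\]
Since $f_{uu}\ge2\kappa$,
\[
\underline h_t+f(\underline h_x)-\underline h_{xx}
=f(\bar v)-\sum_i\pi_if(v_{a_i})+\kappa\sum_i\pi_i(v_{a_i}-\bar v)^2\le0 .
\]
Hence $h^b\ge h^0\ge\underline h\ge\min_i\chi_{a_i}-\kappa^{-1}\log n$. Now take $b'=0$ in \eqref{F}. In this case $D(-T,x)\le-b_{i(x)}$, so
\[
\sum_ip_ib_i\le-F(0)\le\kappa^{-1}\log n .
\]
As $h^b\le\chi_{a_i}+b_i$ for every $i$, we conclude that
\begin{equation}\label{bounded}
-\frac{\log n}{\kappa}\le h^b-\min_i\chi_{a_i}\le\frac{\log n}{\kappa\min_ip_i}\qquad\text{for }t\ge-T .
\end{equation}

Finally, let $T\to\infty$. A subsequence of these solutions converges to some $u\in\E$. It is a merger of $a_1,\dots,a_n$ by \eqref{bounded}, and $\nu_u=\nu$ by Lemma \ref{stable}.
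\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $u\mapsto\nu_u$ is well defined by \eqref{AZ}, continuous by Lemma \ref{stable}, and injective by Proposition \ref{unique}. Since $\E$ is compact, it is a homeomorphism onto a closed set of measures. By Proposition \ref{exist}, this set contains the finitely supported probability measures, which are dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Let $|f_x|\le K$ and $a\in\R$. Let $v$ be the periodic solution which equals $a$ at time $-n$. By the maximum principle, $\sup_x|v-a|$ grows by at most $K$ per unit time. Integration over a period gives
\[
\frac12\frac d{dt}\int_0^1(v-a)^2dx+\int_0^1v_x^2\,dx
=-\int_0^1\!\!\int_a^{v}f_x(t,x,r)\,dr\,dx\le K\int_0^1|v-a|\,dx .
\]
Since $v-a$ has mean zero, $\sup_x|v-a|\le\|v_x\|_{L^2(0,1)}$. So $\int_0^1(v-a)^2dx$ and $\int_t^{t+1}\!\int_0^1v_x^2$ are bounded in terms of $K$ alone. Each unit time interval thus contains a time at which $\sup_x|v-a|$ is bounded in terms of $K$, and the growth bound extends this to all times.

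Letting $n\to\infty$, we obtain for every $a\in\R$ a basic solution with $|v_a-a|\le C(K)$. Hence every bounded entire solution lies between $v_\alpha$ and $v_\beta$ for suitable $\alpha,\beta$. The definition of $\nu_u$ does not depend on this choice, so Theorem \ref{main} gives the result.
\end{proof}

\subsection{The support of the measure}

\begin{proof}[Proof of Theorem \ref{support}]
By Lemma \ref{param}, every random variable $A$ with values in $[\alpha,\beta]$ satisfies
\begin{equation}\label{crude}
\|M_{0,s}(A)\|_2\le Cs^{3/4},\qquad s\ge1 .
\end{equation}

(1) Let $R=|t|+|x|\ge1$. For the upper bound, take the characteristic from the origin and put $A=A_R$. By \eqref{max} and \eqref{ito-chi},
\[
(h-\chi_A)(t,x)\le[h-\chi_A]_R\le|M_{0,R}(A)| .
\]
Fix $\varepsilon>0$. Since $\Sigma$ is compact, $\inf_{a\in\Sigma}\PP(|Z-a|<\varepsilon)>0$. By \eqref{AZ} and \eqref{crude}, for all large $R$ and every $a\in\Sigma$, the event
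\[
\{|A-a|<2\varepsilon,\ |M_{0,R}(A)|<\varepsilon R\}
\]
has positive probability. Lemma \ref{basic}(a) then gives $h(t,x)\le\chi_a(t,x)+C\varepsilon R$.

For the lower bound, take the characteristic from $(t,x)$. Put $s=t+2R\in[R,3R]$ and $A=A_s$. Comparing with the origin in \eqref{max}, we get $[\chi_A-h]_s\le0$. So \eqref{ito-chi} gives
\[
h(t,x)\ge\chi_A(t,x)+M_{0,s}(A)\ge\chi_Z(t,x)-CR|A-Z|-|M_{0,s}(A)| .
\]
By Lemma \ref{position}(b), $Z\in\Sigma$ almost surely. Taking expectations, we obtain
\[
h(t,x)\ge\min_{a\in\Sigma}\chi_a(t,x)-CR^{3/4}.
\]

(2) If $\Sigma=\{a_1,\dots,a_n\}$, then $u$ is a merger of these states by Propositions \ref{unique} and \ref{exist}.

For the converse, take $S=0$ in \eqref{ito-chi} and divide by $s$. For fixed $a$, the right side tends to $c(Z-a)^2$ in probability. Consequently, for every element of $\E$ and every nonempty finite set $\Lambda\subset[\alpha,\beta]$,
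\begin{equation}\label{finite}
\sup_{\R^2}\Big(\min_{a\in\Lambda}\chi_a-h\Big)<\infty
\quad\text{implies}\quad Z\in\Lambda\ \text{ almost surely}.
\end{equation}
If $u$ is a merger of $a_1,\dots,a_n$, this gives $\Sigma\subset\{a_1,\dots,a_n\}$. By the first part, $h-\min_{a\in\Sigma}\chi_a$ is then bounded. Hence $\min_{a\in\Sigma}\chi_a-\chi_{a_j}$ is bounded above for each $j$. Applying \eqref{finite} to the solution $v_{a_j}$, we find that $a_j\in\Sigma$.

(3) This follows from (2) and Theorem \ref{main}.
\end{proof}

\section{Structure of generic $\omega$-limit sets}

In this section $f$ is $1$-periodic in $t$. By uniqueness, so is each $v_a$.

\begin{proof}[Proof of Theorem \ref{omega}]
Let $a_n$ minimize $a\mapsto\chi_a(-n,0)$ on $[\alpha,\beta]$. Apply Lemma \ref{basic}(c) to $a$ and $a_n$ between the points $(-n,0)$ and $(0,0)$. By the minimality of $a_n$,
\begin{equation}\label{quad}
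(\chi_a-\chi_{a_n})(-n,0)\ge cn(a-a_n)^2-C\qquad\text{for all }a\in[\alpha,\beta].
\end{equation}
From now on, $n$ runs through a subsequence along which $a_n\to a_*$.

Let $O\subset C(\R)$ be an open set which meets $\E_0$, and let $N\in\mathbb N$. The set
\[
G(O,N)=\{u_0\in\X\mid u(k,\cdot)\in O\text{ for some integer }k\ge N\}
\]
is open in $\X$. Since $C(\R)$ has a countable base, it suffices to prove that each such set is dense.

By Theorem \ref{main}, we can choose $w\in\E$ and $\eta>0$ such that $w(0,\cdot)\in O$, $\nu_w(\{a_*\})=0$ and $\supp\nu_w\subset[\alpha+\eta,\beta-\eta]$. The same theorem, applied to the smaller interval, shows that $v_{\alpha+\eta}\le w\le v_{\beta-\eta}$.

Let $u_0\in\X$ and $R>0$. Define $u_0^n$ to be $u_0$ on $[-R,R]$, to be $w(-n,\cdot)$ plus a constant on $(R,R']$, and to be $w(-n,\cdot)$ elsewhere. The constant is chosen so that $u_0^n-w(-n,\cdot)$ has integral zero. If $R'$ is large enough, independently of $n$, then $u^n_0\in\X$. Let $u^n$ be the solution with $u^n(-n,\cdot)=u^n_0$. We claim that
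\begin{equation}\label{claim}
u^n(0,\cdot)\to w(0,\cdot)\quad\text{locally uniformly}.
\end{equation}
By time periodicity, this gives $u_0^n\in G(O,N)$ for large $n$. Since $R$ is arbitrary, the density follows.

To prove \eqref{claim}, let $h$ be the potential of $w$. Choose a potential $h^n$ of $u^n$ so that $D^n=h^n-h$ vanishes outside $[-R',R']$ at time $-n$. Then $|D^n|\le C_1$, with $C_1$ independent of $n$. Fix $x$, and let $X$ be the characteristic of $w$ from $(0,x)$. Put $P_n=\PP(|X_n|\le R')$. By \eqref{ito}, both $[D^n]_s$ and $e^{-\kappa'[D^n]_s}$ are submartingales. Hence
\[
D^n(0,x)\le C_1P_n,\qquad e^{-\kappa'D^n(0,x)}\le1+e^{\kappa'C_1}P_n .
\]

It remains to estimate $P_n$. By \eqref{max} and \eqref{ito-chi},
\[
[\chi_{A_n}-h]_n\le C|x|,\qquad [\chi_{a_n}-h]_n\ge-C|x|+M_{0,n}(a_n).
\]
On the event $\{|X_n|\le R'\}$, inequality \eqref{quad} therefore gives
\[
cn(A_n-a_n)^2\le C(1+R'+|x|)+|M_{0,n}(a_n)| .
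\]
The last term is $O(\sqrt n)$ in $L^2$, and $A_n-a_n\to Z-a_*$ in probability. Thus $\limsup_nP_n\le\PP(Z=a_*)$, which is zero by Lemma \ref{position}(b).

We have shown that $D^n(0,x)\to0$ for every $x$. The second derivatives of $D^n(0,\cdot)$ are uniformly bounded, so \eqref{claim} follows.
\end{proof}

\section{An example for the nonconvex case}

We close by showing that the Constancy Lemma fails without convexity. Let $f(u)=u^3$, for which the basic solutions are the constants. Consider the profiles defined by
\begin{align*}
\varphi_1'&=(\varphi_1-4)(\varphi_1+1)(\varphi_1+3), &\varphi_1(-\infty)&=4, &\varphi_1(+\infty)&=-1,\\
\varphi_2'&=(\varphi_2+1)\varphi_2(\varphi_2-1), &\varphi_2(-\infty)&=-1, &\varphi_2(+\infty)&=0 .
\end{align*}
Then $\varphi_1(x-13t)$ and $\varphi_2(x-t)$ solve \eqref{eq}, and they approach their limits exponentially. Put
\[
\bar u(t,x)=\varphi_1(x-13t)+\varphi_2(x-t)+1 .
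\]
For $t\le0$ the two waves are at distance $12|t|$. The error $\bar u_t+(\bar u^3)_x-\bar u_{xx}$ is bounded by a multiple of $|\varphi_1'|(\varphi_2+1)+(\varphi_1+1)|\varphi_2'|$, so its $L^1$ norm is at most $Ce^{ct}$.

By $L^1$ contraction, the solution starting from $\bar u(-n,\cdot)$ stays within $Ce^{ct}$ of $\bar u(t,\cdot)$ in $L^1$ for $-n\le t\le0$. Letting $n\to\infty$, we obtain a bounded entire solution $u$ with the same estimate. Since $u_x$ and $\bar u_x$ are bounded, $u-\bar u\to0$ uniformly as $t\to-\infty$. Hence $z(u(t,\cdot)+\frac12)\ge2$ for very negative $t$.

On the other hand, $\min(u(0,\cdot),0)$ is bounded and integrable. The solution with this initial value tends to zero uniformly, by the usual $L^1$--$L^\infty$ decay estimate, and it lies below $u$. Hence $z(u(t,\cdot)+\frac12)=0$ for large $t$, and the zero number is not constant in time.

\end{document}
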